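# An elementary algorithm for almost spanning cycles in dense regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel and Stroh proved that, for fixed $\alpha>0$, one can decide in polynomial time whether an $n$-vertex regular graph of degree at least $\alpha n$ has a cycle on at least $n-100\alpha^{-2}$ vertices. They also gave a randomised algorithm that finds such a cycle. We give a short, self-contained proof using rotations, counting and one Euler circuit. The cycle is found deterministically.

## 1. Introduction

We prove the main theorem of Patel and Stroh [9], with the same constant and without randomisation.

**Theorem 1.** *For every $\alpha\in(0,1]$ there is a deterministic polynomial-time algorithm that, given an $n$-vertex $D$-regular graph $G$ with $D\ge\alpha n$, decides whether $G$ has a cycle on at least $n-100\alpha^{-2}$ vertices, and finds one if it exists.*

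It follows from an explicit gap theorem.

**Theorem 2.** *Let $G$ be a $D$-regular graph on $n$ vertices, let $r=n/D$, and suppose that $n\ge(200r^3)^4$. In deterministic time $n^{O(r^2)}$ one can either find a cycle that misses at most $61r^2$ vertices, or correctly report that every cycle misses more than $D/2$ vertices.*

*Proof of Theorem 1.* If $n<(200\alpha^{-3})^4$, use exhaustive search. Otherwise Theorem 2 applies, since $r\le1/\alpha$. It settles the question because $61r^2\le100\alpha^{-2}\le D/2$. ∎

### Previous work

The only earlier proof we know is that of [9]. It has three substantial ingredients:

- the decomposition of dense regular graphs into robust expanders and bipartite robust expanders, due to Kühn, Lo, Osthus and Staden [7] and made algorithmic in [9] by two spectral partitioning algorithms;
- the probabilistic balancing lemma of Gruslys and Letzter [6];
- Hamiltonicity and linkage theorems for robust expanders [2, 7].

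The last ingredient originally relied on the regularity lemma. Regularity-free proofs of such theorems were given by Lo and Patel [8] and by DeBiasio [4], but these do not replace the first two ingredients.

Separately, Christoph, Draganić, Girão, Hurley, Michel and Müyesser [3] proved that every $D$-regular graph has a spanning linear forest (a union of disjoint paths) with at most $2n/(D+1)$ paths. Their method applies Pósa rotations [10] to several ends at once.

### What is new

Our proof uses none of the three ingredients above. It needs no notion of expansion, no treatment of almost bipartite pieces and no hierarchy of constants. The only theorem it quotes is that a connected multigraph with even degrees has an Euler circuit. Two elementary tools do the work.

1. After deleting any small set $S$, we can cover all but $|S|$ of the remaining vertices by $O(r)$ disjoint paths (Section 2). This adapts the argument of [3], to which the ideas of fixing ends and of the double count are due. We make it algorithmic and extend it to nearly regular graphs.
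2. If an almost spanning "cycle" uses a non-edge $pq$, then $p$ can be exchanged for a vertex in any prescribed large set of its neighbours, at the cost of fewer than $r$ vertices (Section 3). Five such steps replace the use of Hamiltonicity of expanders (Section 4).

The final assembly along an Euler circuit (Section 5) follows the idea of the connecting path systems in [7, 9].

**Notation.** From now on $G,n,D,r$ are as in Theorem 2, and
$$M=200r^3,\qquad\text{so that}\qquad r>1\quad\text{and}\quad D\ge n/M\ge M^3 .$$
We write $N(v)$ for the neighbourhood of $v$. Every path has two ends; a one-vertex path has both ends at the same vertex.

## 2. Covering by few paths

**Lemma 3.** *Let $\Gamma$ be a graph on at most $n$ vertices with all degrees between $0.9D$ and $D$. Given a spanning linear forest of $\Gamma$ with more than $\lceil5r\rceil$ paths, we can find in time $n^{O(r)}$ a linear forest with fewer paths that misses at most one vertex of $\Gamma$, and misses none if $\Gamma$ is $D$-regular.*

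*Proof.* In this proof, neighbourhoods are taken in $\Gamma$. A *position* is a spanning linear forest with tokens on some of its ends, at most one per end.

Suppose that $v$ carries a token and $u\in N(v)$. If $u$ is on the same path as $v$, let $w$ be the vertex next to $u$ in the direction of $v$. Otherwise let $w$ be any vertex next to $u$ on its path. The *rotation with pivot $u$* deletes $uw$, adds $uv$, and moves the token from $v$ to $w$. We allow $w=v$.

Rotations preserve the number of paths. An edge is deleted only when a token lands on one of its two vertices. A vertex that never carries a token keeps its degree in the forest.

We *win* if we reach a position in which

- two different paths have adjacent ends, or
- some path is a single vertex, and $\Gamma$ is not $D$-regular.

Joining the two paths, or discarding the single vertex, then proves the lemma. In a position that is not winning, every token can be rotated with any neighbour as pivot.

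> **Claim.** From any position with $2i+1$ tokens we can, in time $n^{O(i+1)}$, either win, or find a set $C$ of more than $iD/5$ vertices and, for each $v\in C$, a sequence of rotations that brings a token to $v$.

For $i=\lceil5r\rceil$ the given forest has enough ends for the tokens, and the second outcome is impossible because $iD/5\ge n$. So it suffices to prove the Claim.

We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$ and let $F$ be the forest of the starting position. Initially let $C$ be the set of vertices carrying tokens.

While $|C|\le iD/5$, we perform a *round*. In it we try the sequences of rotations described in (a)–(d) below, each from the starting position. If we win, we stop. If a token ever lands outside $C$, we add that vertex to $C$, store the sequence, and begin a new round. We show that one of these events occurs in every round. **Suppose that neither does.**

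Call a vertex *heavy* if it has at least $D/5$ neighbours in $C$.

**(∗)** *Suppose that $u$ is heavy and we have brought a token to $u$ or to a neighbour of $u$. Without moving this token, we can reach a position in which some token is on a neighbour of $u$ and is not on the path containing $u$.*

Indeed, if any two tokens are held fixed, induction gives more than $(i-1)D/5\ge|C\setminus N(u)|$ vertices that the other tokens can reach. They all lie in $C$, so one of them lies in $N(u)$. Hold the given token and any other, and bring a second token to $N(u)$. Then hold the given token and the second, and bring a third to $N(u)$. At most two of these three tokens are on the path containing $u$. This proves (∗).

**(a)** *No heavy vertex $u$ lies in $C$.*

Otherwise we bring a token to $u$, apply (∗), and win. In particular, heavy vertices never carry tokens.

**(b)** *Every heavy vertex $u$ has two $F$-neighbours, both in $C$.*

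Bring a token to a neighbour of $u$ and apply (∗). We have not won, so $u$ has degree two in the current forest, and hence also in $F$. Each edge $uw$ of $F$ either has already been deleted, or can be deleted now by a rotation with pivot $u$. In both cases a token lands on $w$, so $w\in C$.

**(c)** *If $\Gamma$ is not $D$-regular, then no vertex $y$ has two heavy $F$-neighbours.*

Otherwise $y\in C$ by (b). Follow the stored sequence for $y$ until a token first lands on $y$. One of the two edges of $F$ at $y$, say $yu$, is still present. Apply (∗) to $u$ and the token on $y$. As in (b), either $yu$ is deleted on the way, or we can delete it afterwards. So a second token lands on $y$. Then $y$ is a one-vertex path, and we win.

**(d)** *If $v\in C$ and $u\in N(v)$, then either $u$ has an $F$-neighbour in $C$, or $u\in C$ and $v$ has an $F$-neighbour in $C$.*

Follow the stored sequence for $v$, stopping as soon as one of $u,v$ carries a token. Call that vertex $a$ and the other one $b$, so $a\in C$. Now rotate this token with pivot $b$. Consider the first rotation with pivot $b$ in the whole sequence. Before it, no token has entered or left $b$, so the forest edges at $b$ are those of $F$. That rotation therefore puts a token on an $F$-neighbour of $b$. This proves (d).

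We now count. For each ordered pair $(v,u)$ with $v\in C$ and $u\in N(v)$, give one unit of charge to $u$ if $u$ has an $F$-neighbour in $C$, and to $v$ otherwise. The total charge is $\sum_{y\in C}\deg_\Gamma(y)$.

By (d), a vertex $x$ receives at most $|N(x)\cap C|$ units if $x\notin C$, and at most twice that if $x\in C$. So a heavy vertex receives at most $D$, by (a), and any other vertex receives less than $2D/5$.

Also by (d), every charged vertex has an $F$-neighbour in $C$. Let it divide its charge equally among its $F$-neighbours in $C$. All the charge is now in $C$. By (b), each $y\in C$ has collected at most $D/2$ from each heavy $F$-neighbour, and less than $2D/5$ from each other $F$-neighbour.

- If $\Gamma$ is $D$-regular, every $y\in C$ collects at most $D$. A vertex carrying a token in the starting position has at most one $F$-neighbour, so it collects at most $D/2$.
- Otherwise, by (c), every $y\in C$ collects less than $D/2+2D/5=0.9D\le\deg_\Gamma(y)$.

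In both cases the total is less than $\sum_{y\in C}\deg_\Gamma(y)$, a contradiction.

There are at most $n$ rounds, each with $O(n)$ recursive calls. A new stored sequence consists of part of an old one, at most two sequences from recursive calls, and at most one further rotation. Hence the sequence lengths and the running time are $n^{O(i+1)}$. ∎

**Corollary 4.** *Given $S\subseteq V(G)$ with $|S|\le D/20$, we can find in time $n^{O(r)}$ a linear forest in $G-S$ that has at most $\lceil5r\rceil$ paths and misses at most $|S|$ vertices of $G-S$.*

*Proof.* Start with the edgeless spanning forest of $G$. Apply Lemma 3 with $\Gamma=G$ until at most $\lceil5r\rceil$ paths remain; no vertex is lost. Deleting $S$ leaves at most $\lceil5r\rceil+|S|$ paths. Apply Lemma 3 at most $|S|$ more times, each time to the subgraph induced by the vertices still covered. Its minimum degree is always at least $D-2|S|\ge0.9D$. ∎

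## 3. Moving a false edge

A *pseudocycle* is a cycle in the complete graph on $V(G)$. Its edges outside $E(G)$ are *false*.

**Lemma 5.** *Let $Z$ be a pseudocycle missing at most $100r^2$ vertices, let $pq$ be a false edge of $Z$, and let $W\subseteq N(p)$ with $|W|\ge M$. In polynomial time we can find $w\in W$ and a pseudocycle $Z'$ containing the edge $wq$, such that $|V(Z')|>|V(Z)|-r$ and every false edge of $Z'$ other than $wq$ belongs to $Z-pq$.*

We call this operation *moving $p$ into $W$*.

*Proof.* Let $P$ be the path $Z-pq$, directed from $q$ to $p$. Write $x^+$ for the successor of $x$, and $xPy$ for the subpath from $x$ to $y$, in either direction. A *window* is a subpath of $P$ with at least one edge and fewer than $r$ inner vertices. There are at most $\lceil r\rceil n\le 2rn$ windows. A vertex *sees* a window if it lies outside the window and is adjacent in $G$ to both of its ends.

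For any vertex $y$, there are at least $D-100r^2-1$ subpaths of $P$ between consecutive neighbours of $y$. At most one of them contains $y$. They are edge-disjoint, so at most $n/(r+1)$ of them are too long to be windows. Hence the number of windows that $y$ sees is at least
$$\frac nr-\frac n{r+1}-102r^2\ \ge\ \frac n{2r^2}-102r^2\ \ge\ \frac n{3r^2}.$$

At least $M-100r^2>6r^3$ vertices of $W$ lie on $P$, and none of them is $p$ or $q$. By the pigeonhole principle there are $v,w\in W$, with $v$ before $w$, such that $v^+$ and $w^+$ see the same window $R$.

Concatenate the three paths
$$qPv,\qquad pPw^+,\qquad v^+Pw$$
cyclically. This gives a pseudocycle $Z_1$ on $V(Z)$ whose three joining edges are $vp\in E(G)$, $w^+v^+$ and $wq$.

Since $R$ avoids $v^+$ and $w^+$, it is a subpath of $Z_1$. Name its ends $a,b$ so that $v^+,w^+,a,b$ occur in this cyclic order on $Z_1$. Delete the edge $v^+w^+$ and the edges and inner vertices of $R$. This leaves a path from $w^+$ to $a$ and a path from $b$ to $v^+$. The edges $v^+a$ and $w^+b$ of $G$ join them into a pseudocycle $Z'$.

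Only the inner vertices of $R$ were lost. The edge $wq$ survives, since it is neither $v^+w^+$ nor an edge of $P$. Every other edge of $Z'$ belongs to $P$ or to $G$. ∎

## 4. Classes within which false edges can be removed

Call two vertices *close* if they have at least $n/M$ common neighbours. In particular, each vertex is close to itself. We have:

$$\text{every set of pairwise non-close vertices has fewer than }2r\text{ elements.}\tag{1}$$

Otherwise the neighbourhoods of $t=\lceil2r\rceil\le3r$ such vertices would cover at least $tD-\binom t2 n/M>n$ vertices.

The next step is the basic count of dependent random choice (see [5]). Call an ordered pair of vertices *weak* if they have fewer than $M$ common neighbours. Call a vertex $c$ *good* if $N(c)$ contains at most $2rMn$ weak pairs. Each weak pair lies in fewer than $M$ neighbourhoods, so at most $Mn^2/(2rMn)=D/2$ vertices are not good.

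Greedily choose a maximal set of pairwise non-close good vertices, and call them *centres*. By (1), their number $h$ is less than $2r$. The *class* of a centre $c$ is
$$U(c)=\{p\in V(G):\ \text{at least }M\text{ neighbours of }p\text{ are close to }c\}.$$
Classes may overlap. They can be computed in $O(n^3)$ time.

**Lemma 6.** *The classes cover $V(G)$, and each has at least $3D/4$ vertices.*

*Proof.* Every vertex has at least $D/2$ good neighbours, and each of these is close to a centre. So at least $D/(4r)\ge M$ of them are close to the same centre.

Now fix a centre $c$. Each vertex of $N(c)\setminus U(c)$ has at least $D-M\ge D/2$ neighbours that are not close to $c$. Each vertex not close to $c$ has fewer than $n/M$ neighbours in $N(c)$. Therefore
$$|N(c)\setminus U(c)|\le\frac{n^2/M}{D/2}=\frac{2r^2D}{M}\le\frac D4 .\qquad∎$$

**Lemma 7.** *Let $Z$ be a pseudocycle missing at most $95r^2$ vertices, and let $pq$ be a false edge of $Z$ with $p,q$ in the same class. In polynomial time we can find a pseudocycle on at least $|V(Z)|-5r$ vertices whose false edges all belong to $Z-pq$.*

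*Proof.* Let $p,q\in U(c)$. We apply Lemma 5 at most five times, stopping as soon as the edge being moved belongs to $G$.

First move $p$ into the set of its neighbours that are close to $c$. Then do the same for $q$. The edge is now $p'q'$, where both
$$X=N(p')\cap N(c)\qquad\text{and}\qquad Y=N(q')\cap N(c)$$
have at least $n/M$ elements.

For $x\in X$, let $Y_x$ be the set of $y\in Y$ such that $(x,y)$ is not weak. Let $W=\{x\in X:|Y_x|\ge M\}$. If $|W|<M$, the number of weak pairs in $N(c)$ would be at least
$$(n/M-M)^2\ \ge\ \frac{n^2}{4M^2}\ \ge\ \frac{M^2n}{4}\ >\ 2rMn .$$
Since $c$ is good, it follows that $|W|\ge M$.

Move $p'$ into $W$, arriving at some $x$. Move $q'$ into $Y_x$, arriving at some $y$. Finally move $x$ into $N(x)\cap N(y)$, which has at least $M$ elements. The resulting edge joins $y$ to one of its neighbours, so it is not false. ∎

## 5. Proof of Theorem 2

A *frame* consists of a numbering $U_1,\dots,U_h$ of the classes and disjoint paths $Q_1,\dots,Q_h$ in $G$, with at most $16r^2$ vertices in total, such that $Q_i$ starts in $U_i$ and ends in $U_{i+1}$. Indices are taken modulo $h$.

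**Lemma 8.** *If $G$ has a cycle $H$ missing at most $D/2$ vertices, then $G$ has a frame.*

*Proof.* By Lemma 6, $H$ contains at least $D/4\ge2h$ vertices of each class. Walk along $H$ and cut off consecutive disjoint arcs as follows. End the $i$th arc as soon as it contains two vertices of a class that has no number yet. Call this class $U_i$, and call the two vertices $a_i,b_i$, in order.

Each arc uses at most two vertices of each class not yet numbered, so all $h$ classes are numbered within one lap. Thus $a_1,b_1,\dots,a_h,b_h$ are distinct and lie in this order on $H$. The arcs $H_i$ from $b_i$ to $a_{i+1}$ are therefore disjoint.

Let $G^+$ be obtained from $G$ by joining all pairs of distinct close vertices. For each $i$, take a shortest path from $b_i$ to $a_{i+1}$ in $G^+[V(H_i)]$. Its first, third, fifth, … vertices are pairwise non-close. By (1), it has fewer than $4r$ vertices.

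In these $h$ paths, replace each edge outside $G$ by a path of length two through an unused common neighbour. This is possible because fewer than $8rh<16r^2<n/M$ vertices are ever in use. The resulting paths form a frame. ∎

**Lemma 9.** *Given a frame, we can find in time $n^{O(r)}$ a cycle of $G$ missing at most $61r^2$ vertices.*

*Proof.* Apply Corollary 4 to the vertex set $S$ of the frame, noting that $|S|\le16r^2\le D/20$. We obtain a linear forest $F$ with at most $\lceil5r\rceil$ paths, disjoint from the frame. Together they miss at most $16r^2$ vertices. Label each vertex of $F$ with the index of a class containing it. Label the start of $Q_i$ with $i$ and its other end with $i+1$.

We first correct parities. Replacing vertices by their labels turns the edges of $F$ into a multigraph on $\{1,\dots,h\}$. By repeatedly extracting cycles, split its edges into cycles and a forest; loops and pairs of parallel edges count as cycles. Delete from $F$ the at most $h-1$ edges corresponding to this forest. Now the $F$-degrees of the vertices with any given label have an even sum. A vertex $v$ accounts for $2-\deg_F(v)$ ends, so every label occurs on an even number of ends of $F$.

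Form a second multigraph on $\{1,\dots,h\}$, with one edge for each path of $F$ and each $Q_i$, joining the labels of its ends. All its degrees are even, and the $Q_i$ make it connected. So it has an Euler circuit.

Concatenate the paths in the order and directions given by this circuit. We obtain a pseudocycle missing at most $16r^2$ vertices, in which each false edge joins two vertices of the same class. The number of false edges is at most the number of paths, which is at most
$$\lceil5r\rceil+(h-1)+h<9r .$$

Remove the false edges one at a time by Lemma 7. The number of missed vertices never exceeds $16r^2+9r\cdot5r=61r^2$, so that lemma applies throughout. We end with a cycle of $G$. ∎

*Proof of Theorem 2.* Compute the classes, and search exhaustively for a frame in time $n^{O(r^2)}$. If there is none, then every cycle misses more than $D/2$ vertices, by Lemma 8. If there is one, apply Lemma 9. ∎

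**Remark on running time.** The exponent above depends on $\alpha$, as the statement of the theorem allows. Patel and Stroh give no explicit bound for finding the cycle, but note that their decision algorithm takes time $O_\alpha(n^3)$. The same bound is available here, because deciding only requires testing for a frame, which can be done by colour-coding [1].

Put $k=\lfloor16r^2\rfloor$. By [1], one can construct in time $2^{O(k)}n\log n$ a family of $2^{O(k)}\log n$ vertex colourings with $k$ colours, such that every set of at most $k$ vertices gets distinct colours in one of them. For each colouring and each numbering of the classes, look for a frame with distinct colours by dynamic programming. A state records $i$, the current vertex of $Q_i$, and the set of colours used. For $n\ge(200\alpha^{-3})^4$, the decision then takes time $O(n^3)+2^{O(\alpha^{-2})}n^2\log n$.
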